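# Radiative correction to the gluon condensate in the sum rules for transversely polarized $\rho$- and $b_1$-meson distributions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $O(\alpha_s)$ correction to the gluon condensate term is derived in the QCD sum rules for the leading twist distributions of transversely polarized $\rho$-, $\rho'$- and $b_1$-mesons. It is given in closed form for every moment, in both the "mixed parity" and the "pure parity" sum rules. The derivation uses a conformal identity that expresses this Wilson coefficient through the perturbative correlator and the evolution kernel. The same calculation gives the complete $O(\alpha_s^2)$ spectral density for the Gegenbauer moments $n\ge2$. For the second moment at scales near 1 GeV, the correction is as large as the leading gluon term and opposite in sign.

## 1 Introduction

This paper extends by one order in $\alpha_s$, through dimension four, the QCD sum rules (SRs) for the distribution amplitude (DA) defined by

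$$\langle0|\bar u(z)\sigma_{\mu\nu}d(0)|\rho_\perp(p)\rangle_{z^2=0}=if_\rho^T(\varepsilon_\mu p_\nu-\varepsilon_\nu p_\mu)\int_0^1dx\,e^{ix(zp)}\varphi_\rho(x)+\dots$$

and for its $\rho'$ and $b_1$ analogues. Quarks are massless, the scheme is $\overline{\rm MS}$, $a=\alpha_s/4\pi$ and $\bar x=1-x$. For even $n$ we write

$$F_n=\int_0^1dx\,C_n^{3/2}(2x-1)F(x),\qquad J=(n+1)(n+2),\qquad D=J-2 .$$

The usual Gegenbauer coefficients follow from $\varphi_n=3Ja_n^\perp/(4n+6)$. All harmonic sums have argument $n+1$, and

$$S=S_1,\qquad T=S_{-2},\qquad A=8S_{-2,1}-4S_{-3}.$$

Ball and Braun [1] analyzed the "mixed parity" SR with the $O(\alpha_s)$ spectral density. Bakulev and Mikhailov [2] constructed a SR for each parity with nonlocal condensates. They obtained $a_2^\perp=0.29$ at 1 GeV and stressed the sensitivity of the mixed SR to the gluon term. Later SRs give about $0.14(6)$ [3, 4], and the lattice gives $0.101(22)$ at 2 GeV [5].

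The highest-order input so far is the $\alpha_s^2\beta_0$ part of the perturbative term, due to Mikhailov and Volchanskiy [6]. To our knowledge, every analysis, including the most recent one [4], takes the gluon condensate coefficient at leading order. Our main result is its next order, Eqs. (15)–(17).

We use Müller's conformal anomaly [7], in the two-loop form of Manashov, Moch and Shumilov [8]. We also use the conformal invariance of perturbative QCD at its critical point [9]. Orthogonality of two-point functions at that point was exploited in [10]. The link between $G^2$ insertions and coupling derivatives is known from low-energy theorems [11] and conformal perturbation theory [12]. The new step is to apply it to operators of different spin and solve for the condensate coefficient.

## 2 "Shadow" transformation

Let $\Gamma=\hat e\hat z$ with $z^2=e^2=(ez)=0$, let $\Gamma'=\sigma_{\alpha\beta}$, and define $O_n=(z\partial)^n\bar u\,\Gamma C_n^{3/2}(z\overleftrightarrow\nabla/z\partial)d$. In Euclidean space of dimension $d=4-2\epsilon$,

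$$\langle O_n(y)\,\bar d\Gamma'u(0)\rangle=(z\partial)^n[t_1\psi_n(y^2)]+t_2(zy)^n\tilde\psi_n(y^2),\tag{1}$$

where $t_1={\rm tr}\,\Gamma\hat y\Gamma'\hat y$ and $t_2=y^2{\rm tr}\,\Gamma\Gamma'$. At $d=4$ the structure $t_2$ flips chirality, so it has no perturbative or $G^2$ term. Below, $\psi_n$ denotes the perturbative part and $\psi_n^G$ the condensate part.

Since $(z\partial)t_1=0$, the $\psi_n$ evolve with the usual transversity kernel $H$:

$$(\mu\partial_\mu+\beta\partial_a+H+\gamma_0)\psi=0,\qquad\beta=-2a(\epsilon+\bar\beta),\quad\bar\beta=\beta_0a+\beta_1a^2+\dots\tag{2}$$

Its eigenvalues are $\gamma_n=aC_F(8S-6)+\dots$. Let $B(a)$ be its triangular eigenvector matrix with unit diagonal, and let $\phi$ be the lowest eigenfunction, $\phi_n=B_{n0}$.

At the critical point $\epsilon=-\bar\beta$, the operators $B^{-1}O$ are conformal. So is $\Phi=[G^2]/4$, which has dimension $d+\delta$ with $\delta=-2a\bar\beta'$. Conformal operators of different spin are orthogonal, so $(B^{-1}\psi)_n=0$ there for $n>0$. As a series in $a$ and $\epsilon$, therefore,

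$$\psi_n/\psi_0=\phi_n+(\epsilon+\bar\beta)K_n.\tag{3}$$

By the action principle, $a\partial_a$ inserts $\int d^dw\,\Phi(w)$. We evaluate this insertion at the critical point in two ways. Put $\gamma=\gamma_n-\gamma_0$.

**From the renormalization group.** For $n\ge2$, Eq. (3) gives $\chi\equiv a\partial_a(B^{-1}\psi)_n=-\frac\delta2(B^{-1}K)_n\psi_0$. Differentiating (2) gives

$$(\mu\partial_\mu+\gamma_n+\gamma_0+\delta)\chi=-\delta\,(B^{-1}a\partial_a\phi)_n\psi_0 .$$

Subtract the particular solution proportional to $\psi_0\propto\mu^{-2\gamma_0}$. The remainder scales as $\mu^{-\gamma_n-\gamma_0-\delta}$ and equals

$$\frac{\delta}{\gamma+\delta}(B^{-1}X)_n\psi_0,\qquad X=a\partial_a\phi-\tfrac12(H-\gamma_0+\delta)K.\tag{4}$$

**From the three-point function.** Cut small balls around $0$ and $y$ out of the $w$-integral. By the operator product expansion, the balls and the counterterms contribute only conformal two-point functions, whose exponents differ from that of (4). Hence (4) is the analytically continued integral of the conformal three-point function.

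This integral is the value at $w'=\infty$ of the shadow transform [13] of $\Phi$, with kernel $|w-w'|^{2\delta}$. The transform is covariant, so we may send the local current to infinity and put $O_n$ at the origin. The $t_1$ structure then becomes $(zw)^n/|w|^{d+2n+\gamma+\delta}$. Its numerator is harmonic, and the chain rule for massless propagators multiplies it by

$$\Sigma_n=\pi^{d/2}\frac{\Gamma(\frac d2+\delta)\,\Gamma(-\frac{\gamma+\delta}2)\,\Gamma(n+\frac{\gamma-\delta}2)}{\Gamma(-\delta)\,\Gamma(\frac d2+n+\frac{\gamma+\delta}2)\,\Gamma(\frac{d+\delta-\gamma}2)}.$$

The $t_2$ structure acquires the numerator $t_1(w)(zw)^n$, whose Laplacian is proportional to $d-4$. Its coefficient is itself $O(\epsilon)$, so it feeds into $t_1$ only at relative order $\epsilon^2\sim a^2$.

The integral therefore equals $\Sigma_n|y|^d\langle\Phi(y)\Phi(0)\rangle$ times the Wilson coefficient of $\Phi$. Removing $(z\partial)^n$ produces two Pochhammer symbols. Up to relative $O(a^2)$,

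$$\frac{(B^{-1}\psi^G)_n}{\psi_0}=\frac{\langle\Phi\rangle}{|y|^d\langle\Phi(y)\Phi(0)\rangle}\;\frac{\big(d+\frac{\gamma_n+\gamma_0+\delta}2\big)_n}{\big(\frac{d+\gamma_n+\gamma_0-\delta}2\big)_n}\;\frac{\delta\,(B^{-1}X)_n}{(\gamma+\delta)\Sigma_n}.\tag{5}$$

For $n=0$ the same steps give

$$\frac{\psi_0^G}{\psi_0}=-\frac{\Gamma(d/2)\,\langle\Phi\rangle}{4\pi^{d/2}|y|^d\langle\Phi(y)\Phi(0)\rangle}\,\big(2a\partial_a\gamma_0+\delta\,a\partial_a\ln\psi_0\big).\tag{6}$$

## 3 The "mixed parity" sum rule

Choose $\mu^2y^2e^{2\gamma_E}=4$ and write

$$\frac{\psi_n^G}{\psi_0}=\frac{\pi^2y^4\langle aG^2\rangle}{48N_c}\Big(\frac{\mu^2e^{\gamma_E}}{4\pi}\Big)^{\epsilon}g_n,\qquad g_n=J-4+\epsilon\,e_n+a\,g_n^{(1)}+\dots$$

The one-loop calculation in Appendix C gives $e_n=(J-4)(2S-\frac56)-2$.

The Born value of $\langle\Phi\Phi\rangle$ is $(N_c^2-1)d(d-1)(d-2)\Gamma^2(d/2)/(8\pi^dy^{2d})$. At $d=4$ its spectral density has the correction factor $1+a[\frac{73}3C_A-\frac{14}3n_f-2\beta_0\ln(s/\mu^2)]$ [14]. At the critical point these combine to

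$$\langle\Phi(y)\Phi(0)\rangle=\frac{3(N_c^2-1)}{\pi^dy^{2d}}\Big[1+a\beta_0\big(\tfrac92-2\gamma_E\big)-\tfrac43aC_A\Big].$$

Let $\mathcal J$ be the exact collinear Casimir operator. It commutes with $H$ and has eigenvalues $\mathcal J_n=j_n(j_n-1)$, where $j_n=n+2+\bar\beta+\gamma_n/2$. Expanding the $\Gamma$-functions in (5) and using $C_A=2C_F+1/N_c$, we obtain

$$(B^{-1}g)_n=(1+a\nu_n)\frac{\mathcal J_n(\mathcal J_n-\mathcal J_0)}{6aC_F}(B^{-1}X)_n,\tag{7}$$

$$\nu_n=\beta_0\Big(\frac3D-2S-\frac{10}3\Big)+C_F\Big(\frac{25-22S}3-\frac1J\Big)+\frac4{3N_c}.$$

The generators in Eqs. (2.16) and (3.1) of [8] give, in momentum fractions,

$$\mathcal J=-x\bar x\partial_x^2+\mathcal E\eta+\eta^2+\partial_x\Delta,\qquad\eta=\bar\beta+\tfrac12H,\qquad\mathcal E=(1-2x)\partial_x+1,$$

$$\partial_x\Delta=aC_Fw+a^2\big(\partial_x\Delta_+^{(2)}+\tfrac14[H^{(2)},\mathcal E]\big).$$

Here $\Delta$ is the conformal anomaly, and $w$ is given in Appendix A. At one loop $H-\gamma_0=aC_Fh$, where $h$ has eigenvalues $8(S-1)$.

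The equation $\mathcal J\phi=\mathcal J_0\phi$ yields $\phi=\phi^{\rm as}+6a(C_Ff-\beta_0k)+\dots$, with $\phi^{\rm as}=6x\bar x$ and

$$k=-x\bar x\big(\ln x\bar x+\tfrac53\big),\qquad f=x\bar x\big(\ln^2\tfrac x{\bar x}+2-2\zeta_2\big)-k .$$

The zeroth moments of $k$ and $f$ vanish. For $n\ge2$, $k_n=1/D$ and $f_n=(4S-5)/D+2/J$.

The Born term of (3) is the normalized function $(x\bar x)^{1-\epsilon}$, so $K=6k+O(a)$. The $O(a\epsilon)$ term of (3) comes from one-gluon diagrams and is proportional to $C_F$. Consequently, at the critical point,

$$(\mathcal J-\mathcal J_0)K=6(1-\phi^{\rm as})+6a\big[C_FQ-\beta_0(\mathcal E-3)k\big].\tag{8}$$

The function $Q$ is still unknown, but it contains no colour or flavour factors.

Now define $Y=(\mathcal J-\mathcal J_0)X/(6aC_F)-\phi$. We evaluate it using (8) and two consequences of the eigenvalue equations:

$$(\mathcal J-\mathcal J_0)\partial_a\phi=-[\partial_a(\mathcal J-\mathcal J_0)]\phi,\qquad(H^{(2)}-\gamma_0^{(2)})\phi^{\rm as}=-6C_Fh(C_Ff-\beta_0k).$$

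The $\beta_1$ and $\beta_0^2$ terms cancel. We find $Y^{(0)}_n=1-4/J$ for all $n\ge0$ and, for moments $n\ge2$,

$$\begin{aligned}Y^{(1)}={}&\beta_0\big[Q-(\mathcal E-3)f+(\mathcal E+3+w)k+\tfrac h2(\mathcal E+6)k\big]\\&-C_F\big[(\mathcal E+3+w)f+\tfrac h2(9f+Q)\big]-V.\end{aligned}\tag{9}$$

The two-loop kernels enter only through $V=(H^{(2)}1+\frac13\partial_x\Delta_+^{(2)}\phi^{\rm as})/C_F$, where $1$ is the constant function. Appendix B gives

$$\begin{aligned}V_n={}&\beta_0\Big[\frac{17}3-\frac{8S-16/3}J\Big]+\frac1{N_c}\Big[4S-\frac23+\frac{56}{3J}\Big]\\&+C_F\Big[8S_3+2A-8T-32S+\frac{77}3+\frac{16S^2+32T-8S+100/3}J\Big].\end{aligned}\tag{10}$$

Multiply (7) by $B$ and restore the $n=0$ column, which is $\phi g_0$. Because $\mathcal J_0+g_0=O(a)$, the result for $n\ge2$ is

$$g_n^{(1)}-\beta_0e_n=JY_n^{(1)}+\Big(\big[\beta_0\mathcal E+C_F(\mathcal E+\tfrac12\mathcal Eh+w)\big]Y^{(0)}\Big)_n+(J-4)\nu_n.\tag{11}$$

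**The coefficient $g^{(1)}$ does not depend on $n_f$.** At order $g^4$ a second quark loop can occur only on an external gluon line, where it is scaleless. Also, $aG^2$ is not renormalized at this order.

The $\beta_0$ part of (11) therefore fixes $Q$. With the moments of Appendix A,

$$Q_n=4S^2+8T-4S+\frac{53}6-\frac{12S+5/3}J+\frac4{J^2}+\frac{45-36S}D.\tag{12}$$

In the rest of (11), all weight-three sums and all inverse powers of $J$ and $D$ cancel:

$$\begin{aligned}g_n^{(1)}={}&C_F\big[J(3+2S-4S^2+4T)+16S^2-32T-24S-36\big]\\&+\big[J(2-4S)-24\big]/N_c.\end{aligned}\tag{13}$$

For $n=0$ we use (6), with $\gamma_0^{(2)}=C_F(13\beta_0+19C_F+38/N_c)/3$. The known density [1]

$$\rho_0(s)=\frac{N_c}{12\pi^2}\Big[1+aC_F\Big(\frac73+2\ln\frac s{\mu^2}\Big)\Big]$$

corresponds to $\psi_0\propto1+6aC_F$. The $\beta_0$ terms reproduce $-\beta_0e_0$, and $g_0^{(1)}=38C_F-28C_A$. This is (13) at $n=0$.

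The Fourier and Borel transformations map $t_1(y^2)^{-\lambda}$ to $4^{-\lambda}(M^2)^{\lambda-3}/\Gamma(\lambda)$, up to a common factor. With the logarithms fixed by (2), $g_n$ is replaced by $g_n+aC_F(J-4)[6+(4S-2)(L_M-1)]$, where $L_M=\ln(M^2/\mu^2)-\gamma_E$.

**For every even $n\ge0$ the SR is thus**

$$\sum_{i=\rho,\rho',b_1}(f_i^T)^2\varphi_{i,n}\,e^{-m_i^2/M^2}=\int_0^{s_0}\!ds\,\rho_n(s)e^{-s/M^2}+\frac{\langle\frac{\alpha_s}\pi G^2\rangle}{24M^2}\,\mathcal G_n(L_M)+\dots,\tag{14}$$

$$\boxed{\mathcal G_n(L_M)=(J-4)\big[1+aC_F(4S-2)L_M\big]+a\big(C_Fc_n^F+C_Ac_n^A\big),}\tag{15}$$

$$c_n^F=J(7+6S-4S^2+4T)+16S^2-32T-8S-20,\tag{16}$$

$$c_n^A=J(2-4S)-24.\tag{17}$$

The dots stand for condensates of dimension six and higher. As distributions in $x$,

$$\begin{aligned}c^F={}&10[\delta(x)+\delta(\bar x)]-\Big(\frac{1+2\ln x\bar x}{x\bar x}\Big)_+ +4\ln^2x+4\ln^2\bar x\\&+16\ln x\ln\bar x+8\ln x\bar x+16\zeta_2-22,\\c^A={}&\Big(\frac2{x\bar x}\Big)_+-28 .\end{aligned}$$

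The "+" subtracts the common end-point value of the symmetric test function.

Knowing $Q$, we also obtain the perturbative term. Set $\epsilon=0$ in (3) and solve $\mathcal J\phi=\mathcal J_0\phi$ to second order. For $n\ge2$,

$$\frac{\rho_n}{\rho_0}=6aC_Ff_n+\frac{6a^2C_F}D\Big[p_n+\beta_0\Big(1-\frac4J\Big)\Big(\frac{11}6-\ln\frac s{\mu^2}\Big)\Big],\tag{18}$$

$$p=\beta_0\big[Q-(\mathcal E-3)(f+\tfrac14hk)\big]-C_F\big[\mathcal E-3+w+\tfrac14(\mathcal E+3)h\big]f+\frac{H^{(2)}1-\gamma_0^{(2)}}{4C_F}-\frac V2 .$$

Explicitly,

$$\begin{aligned}p_n={}&\beta_0\Big[4T-2S^2+\frac{28S}3-4+\frac{11/3-8S}J+\frac4{J^2}+\frac3D\Big]\\&+\frac1{N_c}\Big[4S_3-A+8ST+\frac{2S-10}3-\frac{22}{3J}\Big]\\&+C_F\Big[\frac{32S^3-56S_3}3-12A+48ST-22S^2-28T+38S-\frac{145}6\\&\qquad-\frac{40S^2+48T-8S+94/3}J-\frac8{J^2}+\frac{24S-30}D\Big].\end{aligned}$$

## 4 The "pure parity" sum rules

In momentum space, a $1^{--}$ pole of (1) has residue proportional to $t_1(q)-t_2(q)$, and a $1^{+-}$ pole to $t_1(q)+t_2(q)$. Half the difference and half the sum of the two amplitudes therefore separate the parities. A factor $q^2$ is needed to remove the kinematic pole.

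The $t_2$ amplitude has no perturbative or $G^2$ term. Each parity thus receives $\frac12M^4\partial_{M^2}$ of these terms in (14):

$$\sum_{i\ {\rm of\ one\ parity}}(m_if_i^T)^2\varphi_{i,n}\,e^{-m_i^2/M^2}=\frac12\int_0^{s_\pm}\!ds\,s\rho_n(s)e^{-s/M^2}-\frac{\langle\frac{\alpha_s}\pi G^2\rangle}{48}\,\mathcal G_n(L_M-1)+\dots\tag{19}$$

Here $s_\pm$ is the threshold in the channel considered. At leading order the gluon term is that of Eq. (20) in [2]. At the next order, (19) fixes the local limit that any model of the nonlocal gluon condensate must reproduce.

## 5 Checks and comparison with known results

1. **Leading order.** Equation (7) gives $g_n=J-4$ from the evolution kernel and the Born term alone. This agrees, including normalization, with Appendix C and [1].

2. **A direct three-loop calculation.** For $n=2$, Eq. (18) contains $a^2\beta_0C_F[\frac{161}{75}-\frac25\ln(s/\mu^2)]$. Integrating $\tilde\Pi^{\rm T}_{2,1}$ and $\tilde\Pi^{\rm T}_{2,2}$ in Eq. (3.5) of [6] with $C_2^{3/2}(2x-1)$ gives $161/450$ and $-1/30$. These enter the density with weights $6$ and $12\ln(s/\mu^2)$, so the agreement is exact. Since $Q$ was inferred from the gluon coefficient, this tests (5) beyond leading order.

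3. **The scalar correlator.** Equation (6) also applies to the scalar current. Its $\beta_0$ terms match those of the $d$-dimensional one-loop coefficient. The anomalous dimension, $\langle\Phi\Phi\rangle$ and $\psi_0$ then contribute $a(C_F+\frac{14}3C_A)$, $\frac43aC_A$ and $2aC_F$. Together they give the known factor $1+\frac{11}2\alpha_s/\pi$ [15].

4. **The zeroth moment.** Equation (13) was derived for $n\ge2$ from terms with poles at $n=0$. It nevertheless reproduces the separate result from (6).

## 6 Size of the corrections

For $N_c=3$, write $\mathcal G_n=(J-4)[1+\frac{\alpha_s}\pi(r_n+r_n'L_M)]$.

| $n$ | 0 | 2 | 4 | 6 | 8 |
|---|---|---|---|---|---|
| $J-4$ | $-2$ | 8 | 26 | 52 | 86 |
| $r_n$ | $11/2$ | $-23/4$ | $-7.29$ | $-9.26$ | $-11.05$ |
| $r_n'$ | $2/3$ | $16/9$ | 2.38 | 2.79 | 3.11 |

As an illustration, take $M=\mu=1$ GeV, $\alpha_s=0.5$, $f_\rho^T=0.16$ GeV and $\langle\frac{\alpha_s}\pi G^2\rangle=0.012$ GeV$^4$. Attribute the whole gluon term to the $\rho$-meson.

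- In (14), the leading term contributes $0.11$ to $a_2^\perp$ and the correction contributes $-0.12$.
- In (19), the corresponding numbers are $-0.09$ and $+0.13$.

These shifts are about twice the errors quoted in [3, 4]. They are not new determinations of $a_2^\perp$. Their opposite signs show that the $\rho'$ and $b_1$ parameters must be refitted as well.

The perturbative series behaves better. For $n_f=3$ and $s=\mu^2$,

$$\frac{\rho_2}{\rho_0}=0.8\,\frac{\alpha_s}\pi\Big(1+1.18\,\frac{\alpha_s}\pi\Big).$$

The $\beta_0$ part alone would give $2.01$ in place of $1.18$.

## 7 Conclusion

1. Equation (5) expresses the gluon condensate coefficient through perturbative data.
2. Its $O(\alpha_s)$ correction is given by (15)–(17) for all moments and enters both parity channels through (19).
3. Together with (18), this completes the SRs for $n\ge2$ at order $\alpha_s^2$ through dimension four.
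4. Near 1 GeV the leading-order gluon term is not a reliable approximation.

We have not refitted the DAs. The dimension-six coefficients remain known only at leading order, and the size of the present correction suggests that their corrections will also matter.

## Appendix

## A Moments and one-loop operators

Let $l=\ln x$, $\bar l=\ln\bar x$, $L=l-\bar l$ and $\Omega=\zeta_2+2T$. Define $[q]=\int_0^1(C_n^{3/2}-J/2)\,q\,dx$. The Gegenbauer equation gives

$$JF_n=JF_0-[x\bar xF''].\tag{A.1}$$

The basic moments are

$$1_n=1,\quad l_n=-S,\quad(l^2)_n=2S^2,\quad(l\bar l)_n=-\Omega,$$

$$\begin{aligned}
[1/x]&=J(\tfrac12-S)+1,\qquad[l/x]=J(\tfrac12-S+S^2)-S,\\
[\bar l/x]&=-JT-S-1,\qquad[\bar l^2/x]=\tfrac12JA+2S^2+2S,\\
[l^2/x]&=J(1-2S+2S^2-\tfrac43S^3-\tfrac23S_3)+2S^2,\\
[l\bar l/x]&=\tfrac J2\{(2S-1)\Omega-2S_3-\tfrac A2\}-\Omega+S-1,\\
[{\rm Li}_2(x)/x]&=\tfrac J2\{\tfrac A2-(2S-1)\Omega\}+\zeta_2+T+1 .
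\end{aligned}$$

They follow by parts from $C_n^{3/2}=P_{n+1}'$ and the recurrence $P_N-P_{N-1}=\frac xN\partial_x(P_N+P_{N-1})$ for $P_N(1-2x)$.

On moments, $(\mathcal EF)_n=(2n+3)F_n+2\sum_{m<n}(2m+3)F_m$, with $m$ even. Induction in $n$ gives

$$\begin{aligned}
\mathcal Ek&=2S-\tfrac83-3/D,\\
\mathcal Ef&=4S^2+4T-6S+\tfrac{14}3-2/J+(15-12S)/D,\\
\mathcal EY^{(0)}&=J+1-8S+4/J,\\
\mathcal E(1+\tfrac h2)Y^{(0)}&=J(4S-5)-16S^2+16T+28S+1+(16S-12)/J,\\
\mathcal Ehk&=8S^2+8T-16S+16-24(S-1)/D,\\
(\mathcal E+3)hf&=\tfrac{64}3(S-1)^3+\tfrac{32}3S_3+8A+8S^2-24T-16S+\tfrac{16}3+32(S-1)/J .
\end{aligned}$$

The one-loop anomaly, Eq. (3.6b) of [8], acts on symmetric functions vanishing at the end points as $(wF)_n=-4(x\partial_x\Theta F)_n$, where

$$\Theta F=\int_x^1dv\,\frac{F(v)/v-F(x)/x}{v-x}-\frac{F(x)}xL .$$

| $F$ | $x\partial_x\Theta F$ |
|---|---|
| $x\bar x$ | $xL-\bar x$ |
| $x\bar x\ln x\bar x$ | $x(\zeta_2-{\rm Li}_2(\bar x)+\frac12l^2-\bar l^2-\bar l)+(3x-1)l$ |
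| $x\bar xL^2$ | $2\zeta_2+2L\bar l-\bar xL^2-xR$ |
| $xl+\bar x\bar l$ | $(l\bar l-\bar l^2+{\rm Li}_2(x))/x$ |

Here $R=2\zeta_3+2\zeta_2L+L^2\bar l+\int_x^1L^2(v)\,dv/v$. For the constant function, integration by parts gives $(w1)_n=4[(1+\bar l)/x]$. Using $Y^{(0)}=1+4(xl+\bar x\bar l)$ and (A.1), the moments are

$$\begin{aligned}
wk&=-8S^2-4T+\tfrac{44}3S-\tfrac{10}3+(12S-\tfrac{68}3)/J-8/J^2,\\
wf&=-16S^3+8S_3+6A-32ST+32S^2+28T-\tfrac{68}3S+\tfrac{22}3\\
&\quad+(32S^2+32T-12S+\tfrac{92}3)/J+8/J^2,\\
wY^{(0)}&=J(16S_3+8A-4S-4T+2)+32S^2+16T+12S .
\end{aligned}$$

## B Two-loop contributions

The kernel $H^{(2)}$ is given in Eqs. (3.8)–(3.14) of [8]. In the colour basis $\beta_0,C_F,1/N_c$, its $1/N_c$ part is diagonal. Applying the other parts to the constant function and using Appendix A gives

$$\begin{aligned}(H^{(2)}1)_n/C_F={}&\beta_0(\tfrac{40}3S+8T-1)\\&+C_F(64ST-12A-16S_3-24T+\tfrac{64}3S-7)\\&+(16S_3-4A+32ST+\tfrac{32}3S-2+8/J)/N_c.\end{aligned}\tag{B.1}$$

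The anomaly $\Delta_+^{(2)}$ is specified by the functions $\varkappa(t)$, $\omega(\alpha,\beta)$ and $\bar\omega(\alpha,\beta)$ in Eqs. (3.17)–(3.23) of [8]. On symmetric functions only $W=\omega-\bar\omega$ enters.

The function $\Delta_+^{(2)}\phi^{\rm as}$ vanishes at both end points, so by (A.1) only its third derivative is needed. Put $v=1-\alpha$. The $W$-term is

$$6\int_x^1dv\int_0^xd\beta\;W\,\frac{(x-\beta)(v-x)}{(v-\beta)^3}-(x\leftrightarrow\bar x).$$

Differentiating three times, and treating the $\varkappa$-term likewise, gives

$$J(\partial_x\Delta_+^{(2)}\phi^{\rm as})_n=-12\,[\varkappa(x)/\bar x+x\bar xZ],$$

$$\begin{aligned}Z={}&\frac12\frac d{dx}(W_\beta-W_v)(x,x)-\frac{W_v(x,0)}x-\frac{W_\beta(1,x)}{\bar x}\\&+\int_x^1\!dv\frac{W_{v\beta}(v,x)}{v-x}-\int_0^x\!d\beta\frac{W_{v\beta}(x,\beta)}{x-\beta}.\end{aligned}$$

Subscripts denote derivatives of $W(v,\beta)$. The two integrals have a common cutoff on $v-\beta$, and singularities at $v=1$ cancel between the third and fourth terms.

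The terms of $W$ are of three kinds.

- Some antisymmetrize to $(\alpha-\beta)$ times a function of $\tau=\alpha\beta/(\bar\alpha\bar\beta)$. They equal $-\frac14[H_\tau,\mathcal E]$ in $\partial_x\Delta_+^{(2)}$, where $H_\tau$ is the part of $H^{(2)}$ whose kernel depends only on $\tau$. They give the second line of (B.2).
- The term $(v-\beta)[{\rm Li}_2(\beta/v)-{\rm Li}_2(\beta)]/(\bar v\bar\beta)$ has coefficient $2C_F/N_c$. For it, the two integrals in $Z$ combine to $(x+{\rm Li}_2(x)-\bar l)/(x\bar x^2)$.
- All remaining terms factorize in $v$ and $\beta$ and integrate to dilogarithms.

After symmetrization in $x\leftrightarrow\bar x$ the double poles cancel, leaving

$$\begin{aligned}\frac{(\partial_x\Delta_+^{(2)}\phi^{\rm as})_n}{C_F}={}&-\frac{12}J\big[\beta_0q_\beta+C_Fq_F+q_N/N_c\big]\\&-\frac6{N_c}\big\{4S_3-A+8ST+4\zeta_2(S-1)+2/J-1\big\},\end{aligned}\tag{B.2}$$

$$\begin{aligned}
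q_\beta&=-2(\bar l+\tfrac53)/x,\\
q_F&=\big(6l\bar l-3\bar l^2-2{\rm Li}_2(x)-4\bar l+8\zeta_2-\tfrac{40}3\big)/x-3l\bar l+l^2+2l+9-3\zeta_2,\\
q_N&=\big(4\zeta_2-\tfrac53-4{\rm Li}_2(x)-2l\bar l-2\bar l\big)/x-2\zeta_2-2 .
\end{aligned}$$

Equations (B.1) and (B.2) give (10).

## C The one-loop gluon term in $d$ dimensions

In a constant field the quark propagator, without its straight-line phase, is proportional to

$$|y|^{-d}\Big[\hat y-\frac{ig\,y^2}{8(d-2)}\{\hat y,\sigma_{\mu\nu}G_{\mu\nu}\}\Big],\qquad\sigma_{\mu\nu}=\tfrac12[\gamma_\mu,\gamma_\nu].$$

Its vacuum-averaged $G^2$ term is proportional to $\int dt\,t^{-d/2}e^{-y^2/4t}[2(d-4)t-y^2]$, which vanishes.

Place the quark fields at $y+z_iz$ and put $u_i=(y+z_iz)^2$. The Born term is $t_1(u_1u_2)^{-d/2}$. Omitting the $\overline{\rm MS}$ scale factor, the $t_1$ part of the condensate term is the Born term times

$$\frac{\pi^2\langle aG^2\rangle}{4N_c\,d(d-1)}\Big[(u_1-u_2)^2-\frac{2(1+\epsilon)(1-2\epsilon)}{(1-\epsilon)^2}u_1u_2\Big].$$

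The first term is the squared flux through the triangle of phases. The second has one field on each propagator. The cross term vanishes because it antisymmetrizes three coplanar vectors. The $t_2$ part is $O(\epsilon)$.

Introduce a Feynman parameter with denominator $(xu_1+\bar xu_2)^{2-2\epsilon}$. To first order in $\epsilon$, the functions $u_1^\epsilon u_2^{\epsilon-2}+(1\leftrightarrow2)$ and $(u_1u_2)^{\epsilon-1}$ have moments $J$ and $1$, each multiplied by $1+2\epsilon(S-1)$. Hence

$$g_n=(1+\tfrac76\epsilon)\big\{(J-4)[1+2\epsilon(S-1)]-2\epsilon\big\}+O(\epsilon^2,a),$$

which gives the $e_n$ used in Section 3.

## References

[1] P. Ball, V. M. Braun, hep-ph/9602323.

[2] A. P. Bakulev, S. V. Mikhailov, hep-ph/0006206.

[3] P. Ball, V. M. Braun, A. Lenz, JHEP 08 (2007) 090.

[4] W.-B. Luo, H.-J. Tian, R.-M. Pan, Y.-X. Wang, T. Zhong, arXiv:2612.14503.

[5] V. M. Braun et al., arXiv:1612.02955.

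[6] S. V. Mikhailov, N. Volchanskiy, arXiv:2010.03557.

[7] D. Müller, Phys. Rev. D 49 (1994) 2525.

[8] A. N. Manashov, S. Moch, L. A. Shumilov, arXiv:2407.12696.

[9] V. M. Braun, A. N. Manashov, S. Moch, M. Strohmaier, arXiv:1703.09532; arXiv:1810.04993.

[10] V. M. Braun, K. G. Chetyrkin, A. N. Manashov, arXiv:2205.08228.

[11] V. A. Novikov, M. A. Shifman, A. I. Vainshtein, V. I. Zakharov, Nucl. Phys. B 191 (1981) 301; M. Becchetti, M. Bochicchio, arXiv:1810.08527.

[12] M. S. Costa, R. Monteiro, J. E. Santos, D. Zoakos, arXiv:1008.1070; K. Sen, Y. Tachikawa, arXiv:1711.05947.

[13] S. Ferrara, A. F. Grillo, G. Parisi, R. Gatto, Lett. Nuovo Cim. 4 (1972) 115; D. Karateev, P. Kravchuk, D. Simmons-Duffin, arXiv:1809.05111.

[14] T. Inami, T. Kubota, Y. Okada, Z. Phys. C 18 (1983) 69; K. G. Chetyrkin, B. A. Kniehl, M. Steinhauser, hep-ph/9705240.

[15] L. R. Surguladze, F. V. Tkachov, Nucl. Phys. B 331 (1990) 35.
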